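\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage{array}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand\qi{\mathbf i}
\newcommand\qj{\mathbf j}
\newcommand\qk{\mathbf k}

\begin{document}

\title{Smallest separating systems of Weyl chambers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Phi$ be an irreducible root system. Its \textit{separation index}, introduced by
Popov, is the least number of Weyl chambers such that every non-zero linear function is
strictly positive on one of them. We find this number for all $\Phi$ that are not of type
$E$. In particular, it equals $2l+3$ for $D_l$ with $l\ge 6$, and $6$ for $F_4$. For $E_6$,
$E_7$ and $E_8$ we prove the upper bounds $28$, $30$ and $19$.
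\end{abstract}

\maketitle

\section*{Introduction}

Let $\Phi$ be a reduced root system of rank $l$ spanning a Euclidean space $V$, and $W$ be
its Weyl group. By a chamber we mean a closed Weyl chamber. Say that a vector $x\in V$ is
\textit{positive on} a chamber $C$ if $(x,v)>0$ for all non-zero $v\in C$. A set of chambers
is called a \textit{separating system} if every non-zero vector is positive on one of its
members. The least cardinality of such a set is the \textit{separation index} $\sep(\Phi)$.
The vectors positive on $C$ form the interior of the cone spanned by the simple roots of
$C$. Thus we are dealing with a covering problem: how many $W$-translates of this open cone
are needed to cover $V\setminus 0$?

If $\Phi$ is reducible, then a vector orthogonal to one of its components is positive on no
chamber. So from now on $\Phi$ is irreducible. The systems $B_l$ and $C_l$ have the same
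chambers, and hence the same index. It does not matter whether we work over $\mathbb R$ or
over $\mathbb Q$, since the vectors left uncovered by a set of chambers form a finite union
of rational polyhedral cones.

The separation index was defined by Popov \cite{Popov} in his study of tensor products and
of open orbits on multiple flag varieties. It serves there to bound the length of
\textit{primitive} tuples of non-zero dominant weights. These are the tuples
$(\lambda_1,\ldots,\lambda_d)$ such that the space of invariants in
$V(n_1\lambda_1)\otimes\ldots\otimes V(n_d\lambda_d)$ is at most one-dimensional for all
$n_i\ge 0$, where $V(\lambda)$ is the simple module with highest weight $\lambda$. His basic
result on the index is as follows.

\begin{theorem}\cite[Section 9]{Popov}\label{popov}
Every irreducible root system of rank $l$ has a separating system, and
$l+1\le\sep(\Phi)\le |W|$.
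\end{theorem}

This raises the problem of computing $\sep(\Phi)$. Upper bounds were obtained by Zhgoon and
Mironov in \cite{ZM} and, for type $D_l$, in \cite{ZMD}. The problem was taken up again by
Bibikov \cite{Bib}. We solve it for all irreducible root systems other than $E_6$, $E_7$
and $E_8$.

\begin{theorem}\label{main}
Let $\Phi$ be an irreducible root system which is not of type $E$. Then its separation index
is given by the table:
$$
\begin{array}{c|c}
\mbox{Type of }\Phi & \sep(\Phi)\\
\hline\hline
A_l,\ l\ge 1 & l(l+1)\\
\hline
B_l,\ C_l,\ l\ge 2 & 2l\\
\hline
D_l,\ l=4,5 & 2l+4\\
\hline
D_l,\ l\ge 6 & 2l+3\\
\hline
F_4 & 6\\
\hline
G_2 & 3
\end{array}
$$
\end{theorem}

The main cases are $D_l$ and $F_4$, where, to my knowledge, the exact values were not known.
The remaining rows are much easier. They are proved for completeness, and I claim no
priority for them. I have not been able to consult the texts of the notes \cite{Bib},
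\cite{ZM} and \cite{ZMD}; these rows, as well as the elementary Lemma \ref{count}, may well
be contained in \cite{Bib}.

In type $E$ we do not find the exact values. However, the answer for $D_l$ leads to the
following estimates.

\begin{theorem}\label{typeE}
One has
$$
11\le\sep(E_6)\le 28,\qquad 8\le\sep(E_7)\le 30,\qquad 9\le\sep(E_8)\le 19.
$$
\end{theorem}

\begin{corollary}
For every irreducible root system of rank $l$ one has $\sep(\Phi)\le l(l+1)$, with equality
only in type $A_l$. If $\Phi$ is not of type $A_l$, $E_6$ or $E_7$, then
$\sep(\Phi)\le 2l+4$.
\end{corollary}

In the classical types the lower bounds come from counting the roots of full support, that
is, the positive roots involving every simple root. Uniform formulas for the number of such
roots can be found in \cite{Chap} and \cite{Thiel}. It turns out that this count gives the
exact index of every classical root system. For $F_4$ it gives only $5$, and a separate
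argument is required.

Our separating systems for the classical types rest on the idea behind the cycle lemma of
Dvoretzky and Motzkin \cite{DM} and Spitzer \cite{Spitz}: a periodic sequence should be read
from an extremum of its partial sums. The difficulty is that the extremum may be attained
many times, whereas we need strict inequalities. The system for $F_4$ is constructed with
the help of quaternions.

\section{Preliminaries}

A chamber is a simplicial cone generated by the corresponding fundamental weights. A vector
is positive on it if and only if its scalar products with these $l$ generators are positive.
We use the coordinates and the numbering of simple roots from \cite{Bour}.

All lower bounds will follow from the next two lemmas.

\begin{lemma}\label{count}
Let $O$ be the $W$-orbit of a non-zero vector, and suppose that exactly $p$ elements of $O$
are positive on a given chamber. Then $p\cdot\sep(\Phi)\ge |O|$.
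\end{lemma}

\begin{proof}
The group $W$ permutes the chambers transitively, so $p$ is the same for all of them. Every
element of $O$ is positive on some member of a separating system.
\end{proof}

The second lemma is a slight refinement of the lower bound in Theorem \ref{popov}.

\begin{lemma}\label{simplex}
Let $C_1,\ldots,C_n$ be a separating system and $v_i\in C_i$ be non-zero vectors. Then
$n\ge l+1$. If $n=l+1$, then any $l$ of the vectors $v_i$ are linearly independent, and
$\sum c_iv_i=0$ for some positive numbers $c_1,\ldots,c_{l+1}$.
\end{lemma}

\begin{proof}
There is no $x\ne 0$ such that $(x,v_i)\le 0$ for all $i$. Hence the $v_i$ generate $V$ as a
convex cone. Writing $-\sum v_i$ as their non-negative combination, we get a relation with
positive coefficients. If all the $v_i$ but one were contained in a hyperplane, then one of
its two unit normals $x$ would satisfy $(x,v_i)\le 0$ for all $i$. So any $n-1$ of these
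vectors span $V$.
\end{proof}

Let us describe the chambers of the classical root systems. A \textit{signed ordering} is a
list $(y_1,\ldots,y_l)$ in which every coordinate function on $\mathbb R^l$ occurs exactly
once, with the sign $+$ or $-$. When a vector $x$ is fixed, we use the same letters for
linear functions and for their values at $x$.

In type $A_l$ the space $V$ consists of the vectors in $\mathbb R^{l+1}$ with zero sum of
coordinates. Chambers correspond to orderings $(y_1,\ldots,y_{l+1})$ of the coordinates. In
types $B_l$ and $C_l$ we have $V=\mathbb R^l$, and chambers correspond to signed orderings.
In all these cases $x$ is positive on the chamber if and only if
\begin{equation}\label{condB}
y_1+\ldots+y_k>0\qquad(1\le k\le l).
\end{equation}
In type $D_l$ every signed ordering defines a chamber, and $x$ is positive on it if and
only if
\begin{equation}\label{condD}
y_1+\ldots+y_k>0\quad(1\le k\le l-2),\qquad y_1+\ldots+y_{l-1}-|y_l|>0.
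\end{equation}
This chamber does not depend on the sign of $y_l$. We denote it by
$(y_1,\ldots,y_{l-1}\mid y_l)$.

Given coordinates $z_1,\ldots,z_m$, define $z_t$ for all $t\in\mathbb Z$ by the rule
$z_{t+m}=-z_t$. Any $m$ consecutive terms of this sequence form a signed ordering of
$z_1,\ldots,z_m$. Put
$$
P_t=-\tfrac12(z_{t+1}+\ldots+z_{t+m}).
$$
Then
\begin{equation}\label{anti}
P_t-P_{t-1}=z_t,\qquad P_{t+m}=-P_t.
\end{equation}
We will use the signed orderings
$$
L_t=(z_t,-z_{t+1},-z_{t+2},\ldots,-z_{t+m-1}).
$$
Note that $z_t$, $P_t$ and $L_t$ depend only on $t$ modulo $2m$.

\begin{lemma}\label{cycle}
If $(z_1,\ldots,z_m)\ne 0$, then there is an index $t$ such that
$P_{t-1}<P_t=\max_s P_s$. For every such $t$ all partial sums of the list $L_t$ are
positive, and its total sum is $2P_t$.
\end{lemma}

\begin{proof}
The sequence $P_s$ is periodic and not constant, so $t$ exists. By (\ref{anti}), the partial
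sums of $L_t$ are
$$
z_t+P_t-P_s\qquad(t\le s\le t+m-1).
$$
Each of them is at least $z_t>0$. The last one equals $z_t+P_t+P_{t-1}=2P_t$.
\end{proof}

\section{Classical root systems}

\subsection{Systems of type $A_l$}
A root satisfies (\ref{condB}) if and only if $y_1=1$ and $y_{l+1}=-1$. There are $l(l+1)$
roots, so $\sep(A_l)\ge l(l+1)$ by Lemma \ref{count}.

Put $n=l+1$ and number the coordinates $x_t$ modulo $n$. For $1\le i\le n$ and
$i+2\le j\le i+n$ consider the ordering
$$
(x_{i+1},\ldots,x_{j-1},\ x_{j+1},\ldots,x_{i+n},\ x_j).
$$
We claim that these $n(n-1)$ orderings form a separating system.

Let $x\ne 0$. Since the coordinates sum to zero, there is a non-constant $n$-periodic
sequence $S_t$ with $S_t-S_{t-1}=x_t$. Choose $i$ such that $S_i$ is minimal and
$S_{i+1}>S_i$. Let $j$ be the first index after $i$ with $S_j=S_i$. Then $i+2\le j\le i+n$
and $x_j<0$. The sums in (\ref{condB}) are $S_t-S_i$ for $i<t<j$ and $S_t-S_i-x_j$ for
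$j<t\le i+n$. All of them are positive. Thus $\sep(A_l)=l(l+1)$.

\subsection{Systems of types $B_l$ and $C_l$}
Exactly one of the $2l$ vectors $\pm e_i$ is positive on a given chamber, so the index is at
least $2l$. On the other hand, Lemma \ref{cycle} with $m=l$ says that $L_1,\ldots,L_{2l}$ is
a separating system. Thus $\sep(B_l)=\sep(C_l)=2l$.

\subsection{Systems of type $D_l$}
Let $l\ge 4$. A root $\pm e_i\pm e_j$ satisfies (\ref{condD}) if and only if $y_1=y_k=1$ for
some $k$ with $2\le k\le l-1$. By Lemma \ref{count},
$$
\sep(D_l)\ge\frac{2l(l-1)}{l-2}=2l+2+\frac{4}{l-2}.
$$
Hence $\sep(D_l)\ge 2l+4$ for $l=4,5$, and $\sep(D_l)\ge 2l+3$ for $l\ge 6$. It remains to
construct separating systems of these sizes.

Put $m=l-2$ and denote the coordinates by $z_1,\ldots,z_m,a,b$. Let $u$ be one of the four
functions $\pm a$, $\pm b$. Let $v$ be the other one of the coordinates $a$, $b$, taken with
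either sign. We use chambers of three kinds:
$$
\begin{aligned}
X(t;u)&=(z_t,-z_{t+1},\ldots,-z_{t+m-1},u\mid v),\\
Y(t;u)&=(u,-z_{t+1},\ldots,-z_{t+m}\mid v),\\
Z(t;u,v)&=(u,v,z_{t+1},\ldots,z_{t+m-1}\mid z_t).
\end{aligned}
$$
Both of our systems will contain $2m$ chambers $X(t;u_t)$, $1\le t\le 2m$, where the
functions $u_t$ are specified later.

Fix a vector $x\ne 0$ and put $\sigma=|a|+|b|$. Suppose first that $\sigma<2\max_sP_s$. Then
$(z_1,\ldots,z_m)\ne 0$. Take $t$ as in Lemma \ref{cycle}. The partial sums of $L_t$ are
positive, and $2P_t+u-|v|\ge 2P_t-\sigma>0$ for any $u$. So $x$ is positive on $X(t;u_t)$,
whatever $u_t$ is.

Therefore we assume until the end of this section that
\begin{equation}\label{large}
|P_s|\le\sigma/2\quad\mbox{for all }s.
\end{equation}
Then $\sigma>0$, because $x\ne 0$. Put
$$
M=\{t\in\mathbb Z: P_t=\sigma/2\}.
$$
This set is $2m$-periodic and may be empty. By (\ref{anti}),
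\begin{equation}\label{opposite}
t\in M\ \Longrightarrow\ t\pm m\notin M.
\end{equation}
Call $t$ an \textit{entry} if $t\in M$ and $t-1\notin M$. If $s<t$, $s\notin M$ and
$t\in M$, then the interval $(s,t]$ contains an entry. In particular, for every $t\in M$
there is an entry in $(t-m,t]$.

\begin{lemma}\label{rules}
Assume that (\ref{large}) holds and that $u>0$ at $x$.
\begin{enumerate}
\item If $t$ is an entry, then $x$ is positive on $X(t;u)$.
\item If $t\in M$, or if $v=0$ and $t+m\notin M$, then $x$ is positive on $Y(t;u)$.
\item If $v\ge 0$ and $t-1,t\notin M$, then $x$ is positive on $Z(t;u,v)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sigma=u+|v|$. In each case we check (\ref{condD}).

(1) The partial sums of $L_t$ are positive by Lemma \ref{cycle}. The last expression in
(\ref{condD}) equals $2P_t+u-|v|=2u>0$.

(2) We need the inequalities
$$
u+P_t-P_s>0\quad(t\le s<t+m),\qquad u+2P_t-|v|>0.
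$$
If $t\in M$, then $P_t\ge P_s$ and $u+2P_t-|v|=2u$, so they hold. If $v=0$ and
$t+m\notin M$, then $u=\sigma$ and $P_t>-\sigma/2$, so they follow from (\ref{large}).

(3) Here $u+v=\sigma$. The partial sums of the first $l-1$ terms are $u$ and
$\sigma+P_s-P_t$, where $t\le s\le t+m-1$. They are positive since $P_t<\sigma/2$. The last
of them is $\sigma-P_{t-1}-P_t$, and
$$
\sigma-P_{t-1}-P_t-|z_t|=\sigma-2\max(P_{t-1},P_t)>0.
$$
The lemma is proved.
\end{proof}

\subsubsection{$l=4,5$.}
Define four pairs $(u_t,v_t)$, $t=1,2,3,4$, as
$$
(a,b),\quad(b,-a),\quad(-a,-b),\quad(-b,a),
$$
and choose $u_t$ arbitrarily for $4<t\le 2m$. Add to the chambers $X(t;u_t)$ the eight
chambers $Y(t-1;u_t)$ and $Z(t;u_t,v_t)$, $1\le t\le 4$. We get $2m+8=2l+4$ chambers.

Since $(a,b)\ne(0,0)$, there is $t\in\{1,2,3,4\}$ such that $u_t>0$ and $v_t\ge 0$. Apply
Lemma \ref{rules}. If $t-1\in M$, then $x$ is positive on $Y(t-1;u_t)$. If $t$ is an entry,
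then $x$ is positive on $X(t;u_t)$. Otherwise $t-1,t\notin M$, and $x$ is positive on
$Z(t;u_t,v_t)$. Thus $\sep(D_4)=12$ and $\sep(D_5)=14$.

\subsubsection{$l\ge 6$.}
Now $m\ge 4$. Put
$$
u_1=b,\qquad u_2=a,\qquad u_3=\ldots=u_m=-b,\qquad u_{m+1}=\ldots=u_{2m}=-a,
$$
and add to the chambers $X(t;u_t)$ the seven chambers
$$
\begin{gathered}
Y(1;a),\qquad Y(m;-a),\qquad Y(m+1;b),\\
Z(2;a,b),\qquad Z(m+1;b,-a),\qquad Z(4;-b,a),\qquad Z(m+3;-b,-a).
\end{gathered}
$$
We get $2m+7=2l+3$ chambers. We go through all possible signs of $a$ and $b$. Each time we
name a chamber on which $x$ is positive by Lemma \ref{rules}.

\smallskip
\underline{Let $a>0$, $b\ge 0$.} If $1\in M$, take $Y(1;a)$. If $2$ is an entry, take
$X(2;a)$. Otherwise $1,2\notin M$, and we take $Z(2;a,b)$.

\smallskip
\underline{Let $a>0$, $b<0$.} If $1\in M$, take $Y(1;a)$. If $3,4\notin M$, take
$Z(4;-b,a)$. Otherwise there is an entry $t\in\{2,3,4\}$. As $m\ge 4$, the function $u_t$ is
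$a$ or $-b$. So $u_t>0$, and we take $X(t;u_t)$.

\smallskip
\underline{Let $a=0$, $b>0$.} If $1\notin M$, then $2m+1\notin M$, and we take $Y(m+1;b)$.
Suppose that $1\in M$. Then $m+1\notin M$ by (\ref{opposite}). If also $m\notin M$, take
$Z(m+1;b,-a)$. If $m\in M$, then $0\notin M$. So $1$ is an entry, and we take $X(1;b)$.

\smallskip
\underline{Let $a=0$, $b<0$.} If $3,4\notin M$, take $Z(4;-b,a)$. If some $t\in\{3,4\}$ is
an entry, take $X(t;-b)$. In the remaining case $2,3\in M$. Then $m+2,m+3\notin M$, and we
take $Z(m+3;-b,-a)$.

\smallskip
\underline{Let $a<0$, $b>0$.} If $m\in M$, take $Y(m;-a)$. If $m+1$ is an entry, take
$X(m+1;-a)$. Otherwise $m,m+1\notin M$, and we take $Z(m+1;b,-a)$.

\smallskip
\underline{Let $a<0$, $b=0$.} If $2m\notin M$, take $Y(m;-a)$. Otherwise there is an entry
$t\in(m,2m]$, and we take $X(t;-a)$.

\smallskip
\underline{Let $a<0$, $b<0$.} If $m+2,m+3\notin M$, take $Z(m+3;-b,-a)$. Otherwise there is
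an entry $t$ with $3\le t\le m+3\le 2m$. The function $u_t$ is $-b$ or $-a$. So $u_t>0$, and
we take $X(t;u_t)$.

\smallskip
Thus $\sep(D_l)=2l+3$ for $l\ge 6$.

\section{Exceptional root systems}

We start with an observation about the plane.

\begin{lemma}\label{sector}
Let $\rho\in\mathbb C$ be a primitive cube root of unity. Let $\zeta_1,\ldots,\zeta_n$ be
non-zero complex numbers such that the angle between any two of them is less than $\pi/3$.
Then there is $t\in\{0,1,2\}$ such that $\re(\rho^t\zeta_i)>0$ for all $i$.
\end{lemma}

\begin{proof}
Choose the arguments of all $\zeta_i$ within $\pi/3$ of the argument of $\zeta_1$. The
difference between the largest and the smallest of them is then the angle between two of our
numbers. So all $\zeta_i$ lie in a closed sector of angle less than $\pi/3$. After
multiplication by a suitable $\rho^t$, the bisector of this sector forms an angle of at most
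$\pi/3$ with the positive real axis. All arguments are then less than
$\pi/3+\pi/6=\pi/2$ in absolute value.
\end{proof}

\subsection{The system $G_2$}
A chamber $C$ is a sector of angle $\pi/6$ in $V=\mathbb C$. Apply Lemma \ref{sector} to the
numbers $w\bar x$, where $w$ runs over the two generators of $C$. We see that $C$, $\rho C$,
$\rho^2C$ is a separating system. By Lemma \ref{simplex}, $\sep(G_2)=3$.

\subsection{The system $F_4$}
The short roots are $\pm e_i$ and $\frac12(\pm1,\pm1,\pm1,\pm1)$, and the long roots are
$\pm e_i\pm e_j$. The fundamental chamber is generated by
$$
e_1,\qquad e_1+e_2,\qquad 2e_1+e_2+e_3,\qquad 3e_1+e_2+e_3+e_4.
$$
Hence every chamber contains a short root $s$ and a long root $r$ with $(s,r)=1$.

\subsubsection{Five chambers are not enough.}
By Lemma \ref{simplex}, $\sep(F_4)\ge 5$. Assume that $C_1,\ldots,C_5$ is a separating
system, and let $s_i,r_i\in C_i$ be the roots just mentioned.

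The group $W$ is transitive on short roots and contains all signed permutations. The short
roots orthogonal to $e_1$ are $\pm e_2,\pm e_3,\pm e_4$. Therefore any $k$ pairwise
orthogonal short roots can be moved to $e_1,\ldots,e_k$ by an element of $W$.

Suppose that four of the $s_i$ are pairwise orthogonal. We may assume that $s_i=e_i$ for
$i\le 4$. By Lemma \ref{simplex} applied to $s_1,\ldots,s_4,r_5$, all coordinates of $r_5$
are negative. This is impossible for a long root.

So no four of the $s_i$ are pairwise orthogonal. The short roots form a root system of type
$D_4$; let $\Lambda$ be its root lattice. Every proper subsystem of rank $4$ in $D_4$ is of
type $4A_1$. Any four of the $s_i$ are linearly independent by Lemma \ref{simplex}. Hence
they generate the whole system of short roots and form a basis of $\Lambda$. By Cramer's
rule, the coefficients of the positive relation among the $s_i$ are all equal:
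$$
s_1+\ldots+s_5=0.
$$
The quotient of $\Lambda$ by the lattice spanned by the long roots is $(\mathbb Z/2)^2$. The
short roots lie in its three non-zero classes, and those in one class are, up to sign, the
vectors of an orthonormal basis. Since the $s_i$ sum to zero, the numbers of them in the
three classes have the same parity. So these numbers are $3,1,1$, and three of the $s_i$ are
pairwise orthogonal. Thus we may assume that
$$
s_1=e_1,\quad s_2=e_2,\quad s_3=e_3,\quad
s_4=\tfrac12(-1,-1,-1,1),\quad s_5=\tfrac12(-1,-1,-1,-1).
$$

Let $i\le 3$. Then $r_i=e_i\pm e_j$ for some $j\ne i$. The vector $x=e_i\mp e_j$ is
orthogonal to $r_i$, so it is not positive on $C_i$. Hence $(x,s_k)>0$ for some $k\ne i$. By
the above list, this happens only if $j\le 3$ and $x=e_i+e_j$. So $r_i=e_i-e_j$ with
$j\le 3$. It follows that $r_1,r_2,r_3$ lie in the two-dimensional subspace
$x_1+x_2+x_3=x_4=0$. This contradicts Lemma \ref{simplex}, and we conclude that
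$\sep(F_4)\ge 6$.

\subsubsection{A system of six chambers.}
Identify $e_1,\ldots,e_4$ with the quaternions $1,\qi,\qj,\qk$, so that
$(p,p')=\re(p\bar p')$. The roots are the Hurwitz quaternions of norm $1$ and $2$. Hence
left and right multiplications by short roots preserve $\Phi$ and permute the chambers. Put
$$
q=\qi+\qj+\qk,\qquad \rho=(q-1)/2.
$$
Then $q^2=-3$, and $\rho$ is a short root of multiplicative order $3$. Let $C$ be the chamber
generated by
$$
w_1=1,\qquad w_2=1+\qi,\qquad w_3=2+\qi+\qj,\qquad w_4=3+\qi+\qj-\qk.
$$
It is the image of the fundamental chamber under the reflection in $e_4$. We are going to
prove that the six chambers
$$
\rho^tC,\qquad \rho^tC\qi\qquad(t=0,1,2)
$$
form a separating system.

Let $|x|=1$. Then $\nu=\bar xqx/\sqrt3$ is a purely imaginary unit quaternion. Replacing $x$
by $x\qi^{-1}$ conjugates $\nu$ by $\qi$, and so changes the sign of $(\nu,\qj)$. Also
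$(x\qi^{-1},w)=(x,w\qi)$ for all $w$. Therefore it suffices to show that
\textit{if $(\nu,\qj)\ge 0$, then $x$ is positive on one of the chambers $\rho^tC$}.

Identify the subfield $\mathbb R+\mathbb Rq$ with $\mathbb C$. The orthogonal projection
onto it is
$$
\varphi(p)=\tfrac12\left(p-\tfrac13\,qpq\right),
$$
and $\varphi$ commutes with left multiplication by elements of $\mathbb C$. Put
$\zeta_i=\varphi(w_i\bar x)$. Then
$$
(x,\rho^tw_i)=\re(\rho^tw_i\bar x)=\re(\rho^t\zeta_i).
$$
By Lemma \ref{sector}, we only have to check that the $\zeta_i$ are non-zero and that the
angles between them are less than $\pi/3$. The numbers $3\pm q$ have arguments $\pm\pi/6$.
So we need the inequalities
\begin{equation}\label{angles}
\re\bigl((3\pm q)\,\zeta_j\bar\zeta_i\bigr)>0\qquad(1\le i<j\le 4)
\end{equation}
for both signs. Using the formula for $\varphi$ and the identity $(3\pm q)q=3(q\mp1)$,
we find
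$$
\begin{aligned}
2\re\bigl((3\pm q)\,\zeta_j\bar\zeta_i\bigr)
&=2\bigl((3\pm q)\,\varphi(w_j\bar x),\,w_i\bar x\bigr)\\
&=\bigl((3\pm q)w_j,\,w_i\bigr)-\sqrt3\,\bigl((q\mp1)w_j\nu,\,w_i\bigr)\\
&=T_\pm+\sqrt3\,(G_\pm,\nu),
\end{aligned}
$$
where
$$
T_\pm=\bigl((3\pm q)w_j,\,w_i\bigr),\qquad G_\pm=\im\bigl(\bar w_i(q\mp1)w_j\bigr).
$$
We have
$$
qw_2=-1+\qi+2\qj,\qquad qw_3=-2+\qi+3\qj+2\qk,\qquad qw_4=-1+\qi+5\qj+3\qk.
$$
This gives the following values, where a triple $(g_1,g_2,g_3)$ stands for
$g_1\qi+g_2\qj+g_3\qk$.
$$
\begin{array}{c||c|c||c|c}
(i,j) & T_+ & G_+ & T_- & G_-\\
\hline\hline
(1,2) & 2 & (0,2,0) & 4 & (2,2,0)\\
\hline
(1,3) & 4 & (0,2,2) & 8 & (2,4,2)\\
\hline
(1,4) & 8 & (0,4,4) & 10 & (2,6,2)\\
\hline
(2,3) & 8 & (4,4,0) & 10 & (2,6,-2)\\
\hline
(2,4) & 12 & (4,8,0) & 12 & (0,8,-4)\\
\hline
(3,4) & 28 & (0,16,4) & 20 & (0,12,0)
\end{array}
$$
In all twelve cases $g_2>0$, $T>0$ and $T^2>3(g_1^2+g_3^2)$. Since $|\nu|=1$ and
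$(\nu,\qj)\ge 0$, we get
$$
T+\sqrt3\,(G,\nu)\ge T-\sqrt{3(g_1^2+g_3^2)}>0.
$$
So (\ref{angles}) holds, and $\sep(F_4)=6$. Theorem \ref{main} is now proved.

\subsection{Systems of type $E$}
A root is positive on the fundamental chamber if and only if all its coefficients in the
basis of simple roots are positive. Exactly $7$ of the $72$ roots of $E_6$ have this
property \cite[Planche V]{Bour}. So $\sep(E_6)\ge 11$ by Lemma \ref{count}. The lower bounds
for $E_7$ and $E_8$ in Theorem \ref{typeE} are those of Theorem \ref{popov}.

For the upper bounds we pass to subsystems. To my recollection, reductions of this general
kind also underlie the estimates in \cite{ZM}.

The system $E_8$ contains a subsystem $D_8$ of the same rank. Every chamber of $D_8$
contains a chamber of $E_8$, and a vector positive on the former is positive on the latter.
Hence $\sep(E_8)\le\sep(D_8)=19$.

Now let $\Phi$ be $E_6$ or $E_7$, with simple roots $\alpha_i$ and fundamental weights
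$\omega_i$, and let $(\alpha_i,\alpha_i)=2$. The roots orthogonal to $\omega_1$ form a
subsystem $\Psi$ with simple roots $\alpha_2,\ldots,\alpha_l$. It is of type $D_5$ or $D_6$,
respectively. Reflect the fundamental chamber of $\Phi$ in $\alpha_1$. The resulting chamber
$C'$ is generated by
$$
\omega_1-\alpha_1,\quad\omega_2,\quad\ldots,\quad\omega_l.
$$
These generators have two properties. First, their scalar products with $\omega_1$ are
positive. Indeed, all $(\omega_i,\omega_1)$ are positive, and
$(\omega_1-\alpha_1,\omega_1)$ equals $1/3$ for $E_6$ and $1$ for $E_7$. Second, for each of
them the scalar products with $\alpha_2,\ldots,\alpha_l$ are non-negative and not all zero.
So their projections to $\omega_1^\bot$ are non-zero vectors in the fundamental chamber
of $\Psi$.

The Weyl group of $\Psi$ fixes $\omega_1$. Applying it to $C'$, we obtain for every chamber
$K$ of $\Psi$ a chamber $K^+$ of $\Phi$ whose generators project into $K\setminus 0$ and have
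positive scalar products with $\omega_1$. The generators of the chamber $K^-=-((-K)^+)$ also
project into $K\setminus 0$, and have negative scalar products with $\omega_1$.

Let $K$ run over a separating system for $\Psi$. We claim that the chambers $K^\pm$ form a
separating system for $\Phi$. Write a non-zero vector as $x=x'+c\,\omega_1$ with
$x'\in\omega_1^\bot$. If $x'\ne 0$, choose $K$ on which $x'$ is positive. If $x'=0$, choose
any $K$. Then $x$ is positive on $K^+$ if $c\ge 0$, and on $K^-$ if $c<0$. Therefore
$$
\sep(E_6)\le 2\sep(D_5)=28,\qquad \sep(E_7)\le 2\sep(D_6)=30,
$$
and Theorem \ref{typeE} follows.

\end{document}
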